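\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\node}{\texttt{Node}}
\newcommand{\leaf}{\texttt{Leaf}}
\newcommand{\fJoin}{\textsc{Join}}
\newcommand{\fJoinTwo}{\textsc{Join2}}
\newcommand{\fSplit}{\textsc{Split}}
\newcommand{\fUnion}{\textsc{Union}}
\newcommand{\fInter}{\textsc{Intersect}}
\newcommand{\fDiff}{\textsc{Difference}}
\newcommand{\bh}{\hat h}
\newcommand{\E}{\mathbb{E}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}
\title{Analyzing Join-Based Ordered Sets by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adams' algorithms compute the union, intersection and difference of two balanced search trees from a single rebalancing primitive, \fJoin{}. Blelloch, Ferizovic and Sun proved that on inputs of sizes $m\le n$ they take $O(m\log(\frac nm+1))$ work and $O(\log n\log m)$ span. This holds for AVL trees, red-black trees and weight-balanced trees, and in expectation for treaps.

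In this paper we give a shorter proof of the whole theorem. We classify the recursive calls by the heights of both arguments and apply one packing bound to each input. The work is then bounded by a double geometric series that is the same for all four schemes and is symmetric in the two inputs. All properties of \fJoin{} and \fSplit{} that we use are proved here, including the correctness of the weight-balanced \fJoin{}, which takes half a page.
\end{abstract}

\section{Introduction}

Ordered sets are usually stored in balanced search trees, and bulk updates to them are expressed as unions, intersections and differences. For sets of sizes $m\le n$ these functions need $\Omega(m\log(\frac nm+1))$ comparisons, and Brown and Tarjan gave a sequential merging algorithm that meets the bound~\cite{BT79}. Adams found much simpler algorithms~\cite{Adams93}, shown in Figure~\ref{fig:code}. They split one tree $D$ by the root of the other tree $P$, recurse on the two sides, and put the results together with \fJoin{}.

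Blelloch, Ferizovic and Sun~\cite{BFS16} proved that these algorithms have optimal work and $O(\log n\log m)$ span under four balancing schemes. Their proof divides $P$ into layers by rank, and shows for each scheme in turn that the layers shrink geometrically. For weight-balanced trees and treaps the layers miss some nodes. These are gathered into chains, whose lengths (and, for treaps, whose distribution) need another lemma. The costs are then summed by concavity, in two calculations according to which input is larger.

\begin{figure}[t]
\hrule\small
\begin{verbatim}
split(Leaf,k) = (Leaf,false,Leaf)
split(Node(L,k',R),k) =
  if k = k' then (L,true,R)
  else if k < k' then (A,b,B) = split(L,k); (A,b,join(B,k',R))
  else                (A,b,B) = split(R,k); (join(L,k',A),b,B)

splitLast(Node(L,k,R)) =
  if R = Leaf then (L,k) else (A,k') = splitLast(R); (join(L,k,A),k')
join2(L,R) =
  if L = Leaf then R else (A,k) = splitLast(L); join(A,k,R)

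op(D,P) =
  if D = Leaf or P = Leaf then
    union: the other tree    intersect: Leaf    difference: D
  else Node(PL,k,PR) = P;
    (DL,b,DR) = split(D,k);
    UL = op(DL,PL) || UR = op(DR,PR);
    if op = union or (op = intersect and b) then join(UL,k,UR)
    else join2(UL,UR)
\end{verbatim}
\hrule
\caption{The algorithms analyzed in~\cite{BFS16}, with the three set functions written as one. Here \texttt{op} is \fUnion{}, \fInter{} or \fDiff{}, and \texttt{||} runs two calls in parallel.}
\label{fig:code}
\end{figure}

The contribution of this paper is to replace that analysis by one count. A recursive call costs about the height of its piece of $D$. Consider the calls whose piece of $P$ has height exactly $i$ and whose piece of $D$ has height at least $j$. They work on disjoint ranges of keys, and a tall balanced tree uses up exponentially many keys. So for a constant $\theta<1$ there are $O(|P|\theta^i)$ such calls, and for the same reason there are $O(|D|\theta^j)$. The work is therefore of order at most
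\[
\sum_{i,j\ge0}\min\bigl(|P|\theta^i,\,|D|\theta^j\bigr)=O\Bigl(m\log\bigl(\tfrac nm+1\bigr)\Bigr).
\]
The count needs no chains, no concavity, and no case distinction between the inputs. For treaps it needs only a union bound. In particular the priorities of the two inputs may be correlated, as they are when priorities come from a random hash of the keys.

We also shorten the supporting arguments. The rank of a union is bounded from below by following the smaller piece of $D$. The weight-balanced \fJoin{}, which takes several pages in~\cite{BFS16}, reduces to two cases once the total weight is scaled to one. We analyze the same algorithms as~\cite{BFS16} and assume none of its lemmas.

\paragraph{Related Work}
The closest work is~\cite{BFS16} and its later versions~\cite{Sun19,BFS22}, which state the requirements on \fJoin{} as axioms about ranks. As far as we know, all existing proofs of the theorem use the layering described above. We take from this line of work the four \fJoin{} algorithms, the use of ranks, the plan of charging the join of a call to the tree being split, and the observation that unrelated calls receive disjoint pieces of that tree. Theorem~\ref{thm:join}(c) is one half of the submodularity rule of~\cite{Sun19,BFS22}, and the upper bound in Lemma~\ref{lem:union} is essentially a lemma of~\cite{BFS16}.

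Concatenation of AVL and red-black trees, and the telescoping analysis of \fSplit{}, are classical~\cite{Knuth,Tarjan83}. Rebalancing weight-balanced trees by rotations goes back to~\cite{NR73,BM80}. Li, Grodin and Harper verified the cost of the red-black \fJoin{} formally~\cite{LGH23}. Blelloch and Reid-Miller proved the optimal expected work for related algorithms specific to treaps~\cite{BR98}. Other algorithms achieve optimal work with smaller span~\cite{BFGS20,DD26}; our subject is only the code in Figure~\ref{fig:code}.

\section{Preliminaries}

A \emph{tree} is either the empty tree \leaf{} or $\node(T_L,k,T_R)$, with keys increasing from left to right. We write $L(T)$ and $R(T)$ for the two subtrees of $T$, $|T|$ for its number of keys, and $w(T)=|T|+1$ for its \emph{weight}. The \emph{height} $h(T)$ is the largest number of keys on a downward path. Logarithms are base 2, and in the span bound $\log m$ and $\log n$ stand for $\log(m+1)$ and $\log(n+1)$. Work and span both add under sequential composition. Under parallel composition work adds and span is the maximum, each with constant overhead.

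The first three schemes below are \emph{deterministic}. Each has a \emph{rank} $r(T)$, and each node stores its height, its color and black height, or its weight.

\para{AVL trees} require sibling heights to differ by at most one. We set $r(T)=h(T)$.

\para{Red-black (RB) trees} forbid a red node with a red child, and require all downward paths from a node $T$ to a \leaf{} to contain the same number $\bh(T)$ of black nodes. A \leaf{} is black but is not counted, and the root may be red. We set $r(T)=2\bh(T)$ if $T$ is black and $r(T)=2\bh(T)+1$ if it is red.

\para{Weight-balanced (WB) trees} have a constant parameter $0<\alpha\le1-1/\sqrt2$. They require siblings to have \emph{like} weights, meaning that each has at least an $\alpha$ fraction of their sum. We set $r(T)=\log_{1/(1-\alpha)}w(T)$.

\medskip
In all three schemes $r(\leaf)=0$, and there is a constant $c$ such that
\begin{equation}\label{eq:child}
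r(T)-c\;\le\; r(T')\;\le\; r(T)-1\qquad\text{for each child $T'$ of $T$.}
\end{equation}
Take $c=2$ for AVL and RB trees and $c=\log_{1/(1-\alpha)}(1/\alpha)$ for WB trees. Applying \eqref{eq:child} along a longest path, and along a path that always enters the lighter child, gives the last two inequalities in
\begin{equation}\label{eq:log}
\log w(T)\;\le\; h(T)\;\le\; r(T)\;\le\; c\log w(T).
\end{equation}
The first holds for every binary tree.

\para{Treaps}\cite{SA96} give each node a priority and keep higher priorities above lower ones, with ties broken by key. A treap is \emph{random} if its keys are fixed and its priorities are independent and uniform in $[0,1]$. Each input is a random treap, and nodes keep their priorities throughout.

A treap is determined by its nodes. The lowest common ancestor of $x$ and $y$ is the node of highest priority in the key range from $x$ to $y$. So $x$ is an ancestor of $y$ exactly when $x$ is that node. This has two consequences:
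\begin{itemize}
\item[(T1)] An ancestor of $y$ remains an ancestor of $y$ when other nodes are removed.
\item[(T2)] The treap $T|I$ formed by the nodes of $T$ in a key interval $I$ has height at most $h(T)$, since its ancestor relations all hold in $T$.
\end{itemize}
The only probabilistic fact we need is the textbook bound on exponential height~\cite[\S12.4]{CLRS}.

\begin{lemma}\label{lem:tail}
A random treap of weight $w$ and height $h$ satisfies $\Pr[h\ge i]\le w^3\,2^{-i}$ for all real $i$. Hence $\E[h^2]=O(\log^2w)$.
\end{lemma}
\begin{proof}
Let $y_s=\E[2^h]$ for $s$ keys. We show $y_s\le(s+1)^3$, starting from $y_0=1$. The root is a uniformly random key, and given the root both subtrees are random treaps. Bounding a maximum by a sum,
$y_s\le\frac4s\sum_{j<s}y_j\le\frac4s\sum_{j=1}^sj^3=s(s+1)^2$.
Markov's inequality gives the tail bound. Thus $h$ exceeds $3\log w+t$ with probability at most $2^{-t}$, which gives the second moment.
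\end{proof}

\section{The JOIN Function}\label{sec:join}

Given $T_L<k<T_R$, the function $\fJoin(T_L,k,T_R)$ builds a balanced tree on all their keys. We use the algorithms of~\cite{BFS16}, and the three deterministic ones have a common form. If the two trees can be siblings, \fJoin{} returns $\node(T_L,k,T_R)$. Otherwise suppose that $T_L$ has the larger rank; the other case is the mirror image. \fJoin{} walks down the right spine of $T_L$ to a suitable subtree $C$ and replaces $C$ by $\node(C,k,T_R)$. It then repairs the spine nodes above $C$ from the bottom up. A \emph{single} rotation at a node is a left rotation. A \emph{double} rotation first rotates its right child to the right, and then the node to the left.

\para{AVL trees.}
Here $C$ is the first subtree with $h(C)\le h(T_R)+1$. An unbalanced spine node gets a double rotation if it was the parent of $C$, and a single rotation otherwise.

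\begin{lemma}\label{lem:avl}
The AVL \fJoin{} returns an AVL tree whose rank exceeds $\max(r(T_L),r(T_R))$ by $0$ or $1$.
\end{lemma}
\begin{proof}
The case of siblings is clear. Otherwise we show, going up the spine, that each subtree $S$ above $C$ is replaced by an AVL tree that either has height $h(S)$, or has height $h(S)+1$ and is taller on the right.

Let $S=\node(A,k',B)$, and let $B'$ replace $B$. If $B=C$, then $h(T_R)\le h(S)-2\le h(C)\le h(T_R)+1$, so $B'$ is an AVL tree of height $h(B)+1$. In every case, therefore, $h(B)\le h(B')\le h(B)+1$. If $h(B')\le h(A)+1$ there is no rotation, and the height grows only if $B'$ is taller than $A$. Otherwise, with $a=h(A)$, we have $h(B)=a+1$ and $h(B')=h(S)=a+2$. The subtrees of $B'$ have heights $(a+1,a)$ if $B=C$, and $(a,a+1)$ if not. The double or single rotation, respectively, gives an AVL tree with two subtrees of height $a+1$.
\end{proof}

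\para{Red-black trees.}
If $\bh(T_L)=\bh(T_R)$, the new root is red when both trees are black, and black otherwise. If $\bh(T_L)>\bh(T_R)$, then $C$ is the first black subtree with $\bh(C)=\bh(T_R)$, and the new node is red. At a black spine node $x$, let $y=R(x)$ and $z=R(y)$. If both are red, the repair colors $z$ black and does a single rotation at $x$. At the end, a red root with a red right child is colored black.

\begin{lemma}\label{lem:rb}
The RB \fJoin{} returns an RB tree whose rank exceeds $\max(r(T_L),r(T_R))$ by $0$ or $1$.
\end{lemma}
\begin{proof}
For equal black heights the tree is valid and the excess is $1$. Otherwise the new red node changes no black height. We show, going up the spine, that each black node $x$ above $C$ is replaced by an RB tree of the same black height.

At most one red node separates $x$ from the new node or from the last subtree so replaced. So two adjacent red nodes can occur below $x$ only if $y$ and $z$ are both red, and every such pair contains $z$. The repair removes these pairs. It leaves a red root $y$ whose children $x$ and $z$ are black and have the old black height of $x$.

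If $T_L$ is black, apply this to its root: the rank is unchanged or rises by one. If $T_L$ is red, apply it to $R(T_L)$. The only possible violation is then at the root, and coloring the root black raises the rank by one.
\end{proof}

\para{Weight-balanced trees.}
Here $C$ is the first subtree whose weight is like that of $T_R$. An unbalanced spine node gets a single rotation if this balances both nodes involved, and a double rotation otherwise.

\begin{lemma}\label{lem:wb}
The subtree $C$ exists, and the WB \fJoin{} returns a WB tree.
\end{lemma}
The proof is in the Appendix.

\para{Treaps.}
If $k$ has higher priority than the roots of $T_L$ and $T_R$ (where these exist), \fJoin{} returns $\node(T_L,k,T_R)$. Otherwise the root of higher priority, say that of $T_L$, stays on top, and its right subtree becomes $\fJoin(R(T_L),k,T_R)$. Each step puts the highest remaining priority on top, so the result is a treap. Each recursive step also gives $k$ one more ancestor.

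\medskip
The following theorem collects everything we use about \fJoin{}.

\begin{theorem}\label{thm:join}
Let $T=\fJoin(T_L,k,T_R)$. For treaps, the work is $O(1+d)$, where $d$ is the number of proper ancestors of $k$ in $T$. For the deterministic schemes:
\begin{itemize}
\item[(a)] the work is $O(1+|r(T_L)-r(T_R)|)$;
\item[(b)] $r(T)\ge\max(r(T_L),r(T_R))$;
\item[(c)] if $S$ is a nonempty balanced tree with $r(T_L)\le r(L(S))+x$ and $r(T_R)\le r(R(S))+x$, then $r(T)\le r(S)+x$.
\end{itemize}
\end{theorem}
\begin{proof}
The treap bound was just shown. For (a), every spine node above $C$ has rank at least $r(T_R)$ and takes constant work, and ranks fall by at least one per step. For AVL and RB trees, (b) and (c) follow from Lemmas~\ref{lem:avl} and~\ref{lem:rb} and \eqref{eq:child}. For WB trees they follow from $w(T)=w(T_L)+w(T_R)$, since adding $x$ to a rank multiplies the weight by $(1-\alpha)^{-x}$.
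\end{proof}

\section{Other Functions Using JOIN}

\para{Split.}
$\fSplit(T,k)$ returns trees on the keys of $T$ below and above $k$, and reports whether $k$ occurs in $T$.

\begin{theorem}\label{thm:split}
$\fSplit(T,k)$ takes $O(1+h(T))$ work. For the deterministic schemes both returned trees have rank at most $r(T)$.
\end{theorem}
\begin{proof}
The recursion has at most $h(T)+1$ levels. In a treap the middle key of each \fJoin{} has higher priority than all nodes of its two arguments, so each level takes constant work.

For the other schemes we use induction. The claims are clear when there is no recursive call, so by symmetry let $T=\node(L,k',R)$ with $k>k'$. The recursive call returns trees $A,B$ of rank at most $r(R)$, and this level replaces $A$ by $A'=\fJoin(L,k',A)$. Theorem~\ref{thm:join}(c) with $x=0$ gives $r(A')\le r(T)$. Since $r(A)\le r(R)\le r(L)+c$, part (b) puts both $r(L)$ and $r(A)$ in $[r(A)-c,\,r(A')]$. By (a), the level costs $O(1+r(A')-r(A))$. The differences $r(A')-r(A)$ are the increases in the total rank of the two returned trees. They sum to at most $2r(T)$, which is $O(h(T))$ by \eqref{eq:log}.
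\end{proof}

\para{Join2.}
$\fJoinTwo(T_L,T_R)$ concatenates two trees without a middle key.

\begin{theorem}\label{thm:join2}
A \fJoin{} or \fJoinTwo{} that returns $T$ takes $O(1+h(T))$ work.
\end{theorem}
\begin{proof}
Each tree involved holds the keys of $T$ in some interval. So it has rank $O(h(T))$ by \eqref{eq:log}, or, for treaps, height at most $h(T)$ by (T2). Theorem~\ref{thm:join} now bounds the \fJoin{}. Theorem~\ref{thm:split} bounds \texttt{splitLast}, which performs the same joins as a \fSplit{} at the largest key.
\end{proof}

\para{Union, Intersect and Difference.}
By induction these return balanced trees on the keys of $D\cup P$, $D\cap P$ and $D\setminus P$. Their cost is given by the main theorem of~\cite{BFS16}.

\begin{theorem}[Main Theorem]\label{thm:main}
On two trees of sizes $1\le m\le n$, given in either order, \fUnion{}, \fInter{} and \fDiff{} take $O(m\log(\frac nm+1))$ work and $O(\log n\log m)$ span. The bounds hold in the worst case for AVL, RB and WB trees, and in expectation for treaps.
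\end{theorem}

\section{The Proof of the Main Theorem}

We first bound the cost of one recursive call, and then count the calls. By a \emph{call} we mean an invocation of \texttt{op} on two nonempty trees. Any other invocation takes constant work, which we charge to its parent. The \emph{local work} of a call excludes its two recursive invocations.

Each call $v$ has an open interval $I_v$ of keys. The first call has the interval of all keys, and the pivot $k$ cuts $I_v$ into the intervals of the two children. The arguments $D_v$ and $P_v$ of $v$ hold exactly the keys of the inputs $D$ and $P$ that lie in $I_v$. For treaps this means $D_v=D|I_v$ and $P_v=P|I_v$.

Removing keys can make a treap taller, so for treaps we follow one more tree $X$. For \fUnion{} and \fDiff{} it is the treap on the nodes of $D$ whose keys are not in $P$. For \fInter{} it is the treap on the nodes of $P$ whose keys are in $D$. This choice of nodes does not depend on the priorities, so $X$ is a random treap, and $|X|\le|D|$. Let $X_v=X|I_v$. For the deterministic schemes let $X$ and all $X_v$ be empty. Define
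\[
g_v=\max\bigl(h(D_v),h(X_v)\bigr)\ge1 .
\]

We will show that a call has local work $O(g_v)$. The delicate case is \fUnion{}, whose results can be much larger than $D_v$. It is handled by showing that a union has nearly the rank of its second argument. Let $\ell(T)=\lceil\log w(T)\rceil$, the number of binary digits of $|T|$.

\begin{lemma}\label{lem:union}
In a deterministic scheme, for any balanced trees $D$ and $P$, the tree $U=\fUnion(D,P)$ satisfies
\[
r(P)-c\,\ell(D)\;\le\; r(U)\;\le\; r(P)+r(D).
\]
\end{lemma}
\begin{proof}
Both bounds hold if $D$ or $P$ is empty. Otherwise use induction, with the names in Figure~\ref{fig:code}. The pieces $D_L,D_R$ have rank at most $r(D)$ by Theorem~\ref{thm:split}. So Theorem~\ref{thm:join}(c), with $S=P$ and $x=r(D)$, gives the upper bound. One piece, say $D_L$, has at most $|D|/2$ keys, so $\ell(D_L)\le\ell(D)-1$. Theorem~\ref{thm:join}(b) and \eqref{eq:child} then give
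$r(U)\ge r(U_L)\ge r(P_L)-c\,\ell(D_L)\ge r(P)-c\,\ell(D)$.
\end{proof}

\begin{lemma}\label{lem:local}
Every call $v$ has local work $O(g_v)$.
\end{lemma}
\begin{proof}
Theorem~\ref{thm:split} covers the \fSplit{}, so only the final \fJoin{} or \fJoinTwo{} remains.

For \fInter{} and \fDiff{} we apply Theorem~\ref{thm:join2}. In a deterministic scheme the result has at most $|D_v|$ keys, and so has height $O(h(D_v))$ by \eqref{eq:log}. For treaps the result is $X_v$.

For \fUnion{} in a deterministic scheme, Lemma~\ref{lem:union} puts the ranks of both recursive results between $r(P_v)-c-c\,\ell(D_v)$ and $r(P_v)+r(D_v)$. By \eqref{eq:log} they differ by $O(h(D_v))$, and Theorem~\ref{thm:join}(a) applies.

For \fUnion{} on treaps, the result consists of the nodes of $P_v$ and $X_v$. The pivot has the highest priority in $P_v$, so its proper ancestors in the result all belong to $X_v$. By (T1) they lie on one path of $X_v$. Hence there are at most $h(X_v)$ of them, and Theorem~\ref{thm:join} applies.
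\end{proof}

We now count calls. Put $\theta=2^{-1/c}$ for the deterministic schemes and $\theta=2^{-1/5}$ for treaps. Expectations can be ignored for the deterministic schemes.

\begin{lemma}[Packing]\label{lem:pack}
Let $T$ be one of $P$, $D$ and $X$, and let $i\ge1$. Let $V$ be a set of calls, possibly depending on the priorities, whose intervals are pairwise disjoint and which all have $h(T_v)\ge i$. Then $\E|V|\le3\,|T|\,\theta^i$.
\end{lemma}
\begin{proof}
Let $K=\theta^{-i}$. The trees $T_v$ hold disjoint nonempty runs of consecutive keys of $T$. Since $|T_v|\ge w(T_v)/2$, at most $2|T|/K$ of them have weight $K$ or more. In a deterministic scheme all of them do, by \eqref{eq:log}.

For treaps, $T$ has at most $|T|K$ runs of weight below $K$. By Lemma~\ref{lem:tail}, the treap on any one such run has height at least $i$ with probability at most $K^32^{-i}=K^{-2}$. So the expected number of these short runs with a tall treap, whether or not they belong to a call, is at most $|T|/K$.
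\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Work.} By Lemma~\ref{lem:local} the work is $O(\sum_vg_v)$. For $i,j\ge1$ let
\[
V_{ij}=\{v:\ h(P_v)=i\ \text{ and }\ g_v\ge j\}.
\]
A call $v$ lies in exactly $g_v$ of these sets, so $\sum_vg_v=\sum_{i,j}|V_{ij}|$. The height of $P_v$ decreases from a call to its children. So no call in $V_{ij}$ descends from another, and their intervals are disjoint.

Lemma~\ref{lem:pack} applied to $P$ gives $\E|V_{ij}|\le3|P|\theta^i$. Applied to $D$ for the calls with $h(D_v)\ge j$, and to $X$ for the rest, it gives $\E|V_{ij}|\le6|D|\theta^j$. After exchanging the names $i$ and $j$ if $D$ is the larger input,
\[
\E\sum_vg_v\;\le\;6\sum_{i,j\ge0}\min(n\theta^i,\,m\theta^j).
\]
Let $t=\lceil\log_{1/\theta}(n/m)\rceil$, so that $n\theta^t\le m$. For $i<t$, bound the minimum by $m\theta^j$. For $i\ge t$, bound it by the geometric mean of $m\theta^{i-t}$ and $m\theta^j$. The double sum is then at most
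\[
\frac{tm}{1-\theta}+\frac{m}{(1-\sqrt\theta)^2}\;=\;O\Bigl(m\log\bigl(\tfrac nm+1\bigr)\Bigr).
\]

\emph{Span.} A chain of nested calls has length at most $h(P)$, so the span is $O(h(P)\max_vg_v)$. In a deterministic scheme this is $O(\log w(P)\log w(D))$ by \eqref{eq:log}. For treaps, (T2) gives $g_v\le h(D)+h(X)$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:tail},
\[
\E\bigl[h(P)\,(h(D)+h(X))\bigr]\le\sqrt{\E[h(P)^2]}\,\Bigl(\sqrt{\E[h(D)^2]}+\sqrt{\E[h(X)^2]}\Bigr)=O(\log w(P)\log w(D)).
\]
In both cases the bound is $O(\log n\log m)$.
\end{proof}

\section{Conclusions}

The bounds for Adams' algorithms follow from two facts. A call costs no more than a constant times the height of a balanced tree on at most $|D_v|$ keys, and few tall balanced trees fit into disjoint ranges of a set. Ranks and the details of \fJoin{} are needed only for the first fact. The second, used once for each input, gives the optimal work.

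\appendix
\section{Proof for Lemma~\ref{lem:wb}}

\begin{proof}
Let $\beta=(1-\alpha)/\alpha$ and $\mu=\alpha(1-\alpha)$. Two weights are like exactly when each is at most $\beta$ times the other. The condition on $\alpha$ says that $(1-\alpha)^2\ge\frac12$. Hence
\begin{equation}\label{eq:mu}
x>\mu\quad\Longrightarrow\quad\beta x>(1-\alpha)^2>\alpha .
\end{equation}

Consider a spine subtree $S=\node(A,k',B)$ that is too heavy for $T_R$, and scale all weights so that $w(S)+w(T_R)=1$. Then $w(T_R)<\alpha$ and $w(S)>1-\alpha$, so $a=w(A)$ and $w(B)$ both lie in $(\mu,1-\alpha)$. By \eqref{eq:mu}, $w(T_R)<\beta\,w(B)$. Thus $B$ is either like $T_R$ or again too heavy for it. A \leaf{} is never too heavy, so the walk reaches a subtree $C$ as required.

By induction up the spine, $B$ is replaced by a nonempty WB tree $B'$ of weight $1-a$. If $a\ge\alpha$, the node is balanced. So assume $\mu<a<\alpha$. Let $u$ and $e$ be the weights of $L(B')$ and $R(B')$. Both lie between $\alpha(1-a)$ and $(1-\alpha)(1-a)$, and hence in $(\mu,1-\alpha)$.

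\emph{Case $e\ge\alpha$.} The single rotation gives the weights $((a,u),e)$. The root is balanced because $\alpha\le e<1-\alpha$. Its left child is balanced because, by \eqref{eq:mu},
\[
a<\alpha<\beta u\qquad\text{and}\qquad u=1-a-e<1-\mu-\alpha=(1-\alpha)^2<\beta a .
\]

\emph{Case $e<\alpha$.} The single rotation would unbalance the root, so the double rotation is used. Now $u>1-2\alpha>a$, so $L(B')$ is not a \leaf{}. Let its subtrees have weights $u_1$ and $u_2$, each between $\alpha u$ and $(1-\alpha)u$. The rotation gives $((a,u_1),(u_2,e))$. We have
\begin{align*}
u_1&<(1-\alpha)^2<\beta a,\\
\beta u_1&>(1-\alpha)(1-2\alpha)=\alpha+\bigl(2(1-\alpha)^2-1\bigr)\ge\alpha>a,\\
a+u_1&>\mu+\alpha(1-2\alpha)=\alpha(2-3\alpha)>\alpha .
\end{align*}
Since $e$, like $a$, lies in $(\mu,\alpha)$, the same inequalities hold for $e$ and $u_2$. The first two lines balance the two children, and the third balances the root.
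\end{proof}

\end{document}
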